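# The rate of convergence of explosive first passage percolation on random graphs with infinite variance degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first passage percolation on the configuration model with i.i.d. power-law degrees of exponent $\tau\in(2,3)$. Baroni, van der Hofstad and Komjáthy showed that, for explosive edge weights, the weight of the optimal path between two uniform vertices converges in law to a sum of two explosion times. We determine how fast this happens. For every explosive weight distribution, we give upper and lower bounds on the error in terms of the tail of the explosion integral at a multiple of $\log n$, up to polynomially small terms. In particular, the rate is polynomial if and only if the weight distribution function dominates a power near zero. For regular distributions that vanish faster than every power, we find the exact order of the error. Under a smoothness and flatness assumption we also identify the second-order term, which is random, and the joint asymptotic law of the weight and the hopcount.

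## 1. Introduction

### 1.1. The model

Fix $\tau\in(2,3)$. Let $D\ge2$ be an integer random variable with
$$c_1x^{-(\tau-1)}\le \mathbb P(D>x)\le C_1x^{-(\tau-1)},\qquad x\ge1. \tag{1.1}$$
Give each $z\in[n]$ an independent copy $D_z$ of $D$ as its number of half-edges, adding one at vertex $n$ if the total is odd. A uniform matching of the half-edges produces the configuration model. Its edges receive i.i.d. non-negative weights with a continuous distribution function $F$. For independent uniform vertices $u,v$, let $W_n$ be the least weight of a path from $u$ to $v$. The *hopcount* $H_n$ is the number of edges of that path.

The neighbourhood of $u$ resembles the following weighted tree. The root has $D$ children, and every other individual has $k$ children with probability $(k+1)\mathbb P(D=k+1)/\mathbb E[D]$. The edge weights are i.i.d. with law $F$. An individual is *born* at its weighted distance from the root, and its degree is its number of neighbours. The *explosion time* $V$ is the limit of the $m$-th birth time as $m\to\infty$. We call $F$ *explosive* if $\mathbb P(V<\infty)>0$.

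**Notation.** We write
$$\alpha=\tau-2,\qquad q=|\log\alpha|,\qquad x_n=\frac{\log n}{1+\alpha},\qquad L_n=(1-\alpha)x_n=\frac{3-\tau}{\tau-1}\log n,$$
$$g(\ell)=F^{-1}(e^{-\ell}),\qquad I(x)=\int_x^\infty g(\ell)\,\frac{d\ell}{\ell}.$$
The constants $c,C>0$ may depend on the degree and weight laws and may change from line to line. The notation $f\asymp h$ means $ch\le f\le Ch$, and "w.h.p." means with probability tending to one. A prime marks an object attached to $v$, or to an independent second tree.

### 1.2. Previous results

Under (1.1), $F$ is explosive if and only if $I(1)<\infty$, and then $V<\infty$ a.s. This is the criterion of Amini, Devroye, Griffiths and Olver [2], in the form given by Komjáthy [9]. Our starting point is the following theorem of Baroni, van der Hofstad and Komjáthy.

**Theorem 1.1** ([3, Theorem 1.6]). *If $F$ is explosive, then $W_n$ converges in distribution to $V+V'$.*

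The exponential case is due to Bhamidi, van der Hofstad and Hooghiemstra [5], who also proved a central limit theorem for $H_n$ with mean of order $\log n$. Theorem 1.1 has since been carried over to preferential attachment graphs [8] and to spatial scale-free graphs [10]. Non-explosive weights are treated in [1, 4, 8]. For weights bounded away from zero, $H_n\sim2\log\log n/q$ by [3], and [4] gives a sufficient condition for tight fluctuations. To our knowledge, none of these works gives a rate in Theorem 1.1.

### 1.3. Our results

We measure the error by the truncated Wasserstein distance
$$d_n=\inf\mathbb E\big[\,|W_n-V-V'|\wedge1\,\big],$$
where the infimum is over all couplings. Theorem 1.1 says that $d_n\to0$. Our first result has the same hypotheses.

**Theorem 1.2** (Rate for all explosive weights). *For every explosive $F$ there are $c,C>0$ such that, for all $n\ge2$,*
$$d_n\le C\,I(c\log n)+Cn^{-c}\qquad\text{and}\qquad\max_{n\le m\le n^C}d_m\ge c\,I(C\log n)-Cn^{-c}.$$
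*In particular, $d_n=O(n^{-\varepsilon})$ for some $\varepsilon>0$ if and only if $F(t)\ge t^p$ for some $p$ and all small $t$.*

When the rate is slower than polynomial, a mild regularity condition yields its exact order for every $n$. Define
$$\theta(x)=\inf\Big\{\sum_{j\ge0}g(\ell_j):\ \ell_j\ge0,\ \sum_{j\ge0}\alpha^j\ell_j\le x\Big\},\qquad\delta_n=\theta(x_n).$$
The condition is:

**(R)** As $\ell\to\infty$, $g(\ell)\asymp\bar g(\ell)$ for some decreasing log-convex $\bar g$ with $\log\bar g(\ell)=o(\ell)$.

It holds, for example, if $tF'(t)/F(t)\uparrow\infty$ as $t\downarrow0$.

**Theorem 1.3** (Exact order). *If $F$ is explosive and satisfies (R), then $d_n\asymp\delta_n$.*

| Weights | Order of $d_n$ |
|---|---|
| log-normal, $e^{sZ}$ with $Z$ standard normal | $\exp(-s\sqrt{2L_n})$ |
| Fréchet, $F(t)=\exp(-t^{-\beta})$ | $(\log n)^{-1/\beta}$ |
| $F(t)=\exp(-e^{t^{-\beta}})$ near $0$, with $\beta<1$ | $(\log\log n)^{1-1/\beta}$ |

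For the second-order term, let $\lambda=F'/F$. Assume that $F$ is $C^2$ on some interval $(0,t_0)$ on which the following hold.

**(S1)** The function $t\lambda(t)$ is non-increasing, and $t\lambda(t)\ge(\log(1/t))^{2+\zeta}$ for some $\zeta>0$.

**(S2)** The ratio $\lambda'(s)/\lambda'(t)$ is bounded over all $s,t$ with $\lambda(s)/\lambda(t)\in[1/2,2]$.

The last two examples in the table qualify. For large $\sigma$, define $a(\sigma)$ by $\lambda(a(\sigma))=\alpha^{-\sigma}$, and put
$$A(\sigma)=\sum_{j\ge0}a(\sigma+j),\qquad\Lambda(\sigma)=\min_{t>0}\big(\alpha^{-\sigma}t-\log F(t)\big).$$
Define $k_n$ by $\Lambda(k_n)=L_n$. With $\{\cdot\}$ denoting the fractional part, let
$$R_n(\vartheta)=\frac q{1-\alpha}\int_{k_n}^\infty\alpha^{\{\vartheta-\sigma\}}a(\sigma)\,d\sigma .$$
This function is 1-periodic and is of order $\delta_n$.

**Theorem 1.4** (Second-order term and hopcount). *Let $F$ be explosive and satisfy (S1) and (S2). The tree a.s. has a unique infinite path from the root of total weight $V$. There is a finite random variable $\Theta$ such that, a.s., the weight remaining after $k$ steps of this path is $A(k+\Theta+o(1))$. The graph can be coupled with two independent trees so that*
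$$W_n=V+V'-R_n(\Theta)-R_n(\Theta')+o_{\mathbb P}(g(L_n)),$$
$$H_n=\lceil k_n-\Theta+o_{\mathbb P}(1)\rceil+\lceil k_n-\Theta'+o_{\mathbb P}(1)\rceil .$$

Here $g(L_n)\le C\delta_n$, so the remainder is of smaller order than $R_n$.

The theorem shows that $H_n-2k_n$ is tight. If $\{k_n\}\to y$ along a subsequence, and $y$ lies outside a fixed countable set, then
$$(W_n,\ H_n-2\lfloor k_n\rfloor)\xrightarrow{d}\big(V+V',\ \lceil y-\Theta\rceil+\lceil y-\Theta'\rceil\big).$$
For Fréchet weights, for instance, $H_n=2(1+1/\beta)\log\log n/q+O_{\mathbb P}(1)$.

### 1.4. Overview of the proofs

Write each weight as $g(\ell)$, where the *mark* $\ell$ is standard exponential. A vertex of degree $e^x$ has about $e^{x-\ell-\alpha x'}$ edges of mark at least $\ell$ leading to vertices of degree at least $e^{x'}$. Iterating, the marks available along a path from that vertex obey the linear constraint $\sum_j\alpha^j\ell_j\le x$, up to small corrections. So $\theta(x)$ approximates the time needed to explode from degree $e^x$.

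In the graph, the degrees stop at about $e^{x_n}$, and the flows from $u$ and $v$ can meet at the vertex of largest degree. The graph therefore saves the final part of each explosion. The upper bounds follow from a coupling that lasts almost until this point.

For the lower bounds we must show that the saving is not cancelled after the coupling ends. We prove that, when $g$ is nearly constant around $L_n$, the graph can repeat the next few steps of the tree. For general $F$, the Hardy–Littlewood maximal inequality locates suitable values of $n$.

For Theorem 1.4 we attach a Lagrange multiplier to the linear constraint. Along the optimal path it changes by a factor $\alpha$ per step, up to summable errors. Its limiting phase is $\Theta$.

### 1.5. Discussion and related problems

Several tools are adapted from earlier work. Paths through layers of increasing degree, using ever lighter edges, are constructed in [1, 2, 4, 8]. Truncated path counting appears in [7, 8]. The scale $e^{\alpha x_n}$ at which the two explorations meet was identified in [5]. A related rounding effect for the hopcount, with Fréchet weights on the complete graph, appears in [6].

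Three questions remain open here.

- When $F(t)\asymp t^p$, we prove that the rate is polynomial but do not identify the exponent of $d_n$. Remark 4.1 gives an explicit bound in probability.
- Without (R), we prove the lower bound for some $m\in[n,n^C]$, not for every $n$.
- Condition (S1) excludes log-normal weights, for which we obtain only the order of $d_n$.

## 2. Preliminaries

From now on $F$ is explosive.

### 2.1. Degrees and the exploration

Let $t(z)$ and $t'(z)$ be the weighted distances of $z$ from $u$ and from $v$. Ties have probability zero. The *exploration* from $u$ lists the vertices in increasing order of $t$.

Fix a vertex $z^\star$ of maximal degree, called the *hub*. Put $\Gamma_x=\{z:D_z\ge e^x\}\cup\{z^\star\}$ for $x<x_n$, and $\Gamma_x=\{z^\star\}$ for $x\ge x_n$. Let
$$T_x=\min_{z\in\Gamma_x}t(z),\qquad T=t(z^\star),$$
so that $W_n\le T+T'$. The *level* of a vertex with $t(z)\le T$ is the least integer $x\ge1$ with $t(z)\le T_x$. It satisfies $T_{x-1}\le t(z)$ and $x\le\lceil x_n\rceil$.

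In the tree, $\widehat T_x$ is the birth time of the first individual of degree at least $e^x$. Successive non-root individuals have i.i.d. degrees, with tail of order $y^{-\alpha}$. Hence $\widehat T_x\uparrow V$.

Write $\mathrm{vol}$ for total degree. Let $K_n\ge1$ be the least constant such that
$$\sum_{z:D_z>e^x}D_z\le K_nne^{-\alpha x},\qquad\sum_{z:D_z\le e^x}D_z^2\le K_nne^{(1-\alpha)x}\qquad(x\in\mathbb R), \tag{2.1}$$
and $\mathrm{vol}(\Gamma_x)\ge ne^{-\alpha x}/K_n$ for $x\ge0$. In particular, $2n\le\mathrm{vol}([n])\le K_nn$.

**Lemma 2.1.** *We have $\mathbb P(K_n>K)\le CK^{-c}$, uniformly in $n$.*

*Proof.* Generate the degrees from uniform variables with order statistics $U_{(i)}$. Binomial tail bounds give, for $K\ge6$,
$$\mathbb P\big(nU_{(i)}/i\notin[1/K,K]\big)\le(e/K)^i+e^{-Ki/8}.$$
Outside an event of probability $C/K$, (1.1) then shows that the $i$-th largest degree is within a factor $CK$ of $(n/i)^{1/(1+\alpha)}$, for all $i$. Summing these bounds gives $K_n\le CK^C$. ∎

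We use the following Markov property. For $\mathcal A\subset[n]$, reveal all degrees, the edges inside $\mathcal A$, and the marks at all half-edges of $\mathcal A$. Given this information, the unmatched half-edges of $\mathcal A$ have uniformly chosen distinct partners outside $\mathcal A$. The other half-edges are matched uniformly, and the edges outside $\mathcal A$ have i.i.d. marks.

Together with $u$, the revealed information determines whether $\mathcal A$ is an initial segment of the exploration, and through which half-edge the exploration leaves it. So the property applies to initial segments. In the same way it applies to the union of one initial segment from $u$ and one from $v$. There are two consequences.

1. Suppose $\mathrm{vol}(\mathcal A)\le n/2$. Then $k$ prescribed pairs of half-edges, none inside $\mathcal A$, are all matched with conditional probability at most $(C/n)^k$. This holds for every $k$, because $(L-1)(L-3)\cdots(L-2k+1)\ge(L/e)^k$ for even $L\ge2k$.
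2. Given the degrees, for $x\ge0$,
$$\mathbb P(\text{the first }m+1\text{ explored vertices exist and avoid }\Gamma_x)\le\exp(-me^{-\alpha x}/K_n^2). \tag{2.2}$$

Let $\Omega_n$ be the event that any $2\sqrt n+2$ vertices have volume at most $n/2$, and that neither exploration lists $\sqrt n$ vertices before the hub. Since $\alpha/(1+\alpha)<1/2$, Lemma 2.1, (2.1) and (2.2) give $\mathbb P(\Omega_n^c)\le Cn^{-c}$. Probability bounds for the graph refer to the intersection with $\Omega_n$. In each application, the final error term absorbs $\mathbb P(\Omega_n^c)$.

### 2.2. The coupling

**Lemma 2.2.** *There is a coupling of the graph with two independent trees such that, for every $0<r\le x_n$, the following holds outside an event of probability $Ce^{-cr}$. Each exploration agrees with its tree up to and including the first vertex of degree at least $e^{x_n-r}$. In particular, $T_x=\widehat T_x$ and $T_x'=\widehat T'_x$ for $x\le x_n-r$.*

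*Proof.* Let $m\le e^{\alpha x_n}$. The *$m$-record* lists the degrees of the first $m$ vertices of each exploration. For each of these vertices other than the sources, it also lists the parent, the parent's half-edge that is used, and the weight of that edge.

Fix a possible record of the trees, with degrees $k_1,\dots,k_{2m}$ and degree sum $S$. The *age* of an unused half-edge is the last recorded birth time in its tree minus the birth time of its vertex. Let $\Pi$ be the product of $1-F(\text{age})$ over the unused half-edges, and let $\mu=\mathbb E[D]$. With respect to counting measure, and $F$ for each weight, the record has density
$$\Pi\,\prod_i\mathbb P(D=k_i)\prod_{i\text{ not a root}}\frac{k_i}{\mu}.$$

In the graph, sum over the placements of the record on distinct vertices of $[n-1]$, and over the entry half-edges of the non-root vertices. The sources are correct with probability $n^{-2}$. The required pairs are present with probability at least $\mathrm{vol}([n])^{-(2m-2)}$.

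The record is then realised if every unused half-edge belongs to an edge heavier than its age. This has probability at least $\Pi$, since an edge subject to two such constraints meets both with probability at least the product. By Jensen's inequality in the remaining degrees, the graph density divided by the tree density is at least
$$\Big(1-\frac{2m}n\Big)^{2m}\Big(1+\frac{S+1}{n\mu}\Big)^{-2m}\ge1-\frac{CmS}n .$$
For the trees, truncation and Markov's inequality give $\mathbb P(S>e^{x_n})\le Cme^{-\alpha x_n}$. So the two laws $P_m,\widehat P_m$ of the record are at total variation distance at most $Cme^{-\alpha x_n}$.

One coupling attains all these distances (a maximal agreement coupling, see [11]). Indeed, the projection of $P_{m+1}\wedge\widehat P_{m+1}$ is at most $P_m\wedge\widehat P_m$. We can therefore couple maximally for the largest $m$, then couple the remaining mass maximally for $m-1$, and so on.

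Finally, take $m=\lfloor e^{\alpha(x_n-r/2)}\rfloor$. The first $m$ individuals of a tree include one of degree at least $e^{x_n-r}$, except with probability $Ce^{-cr}$. ∎

We use this coupling throughout.

### 2.3. Constructing paths

**Lemma 2.3.** *Let $x',s,\ell_0,\dots,\ell_{N-1}\ge0$ satisfy*
$$\sum_{j<N}\alpha^j\ell_j+\alpha^Nx'\le x-s. \tag{2.3}$$
*Then $T_{x'}\le T_x+\sum_{j<N}g(\ell_j)$ outside an event of probability $Ce^{-cs}$, and the same holds for $\widehat T$. With the same error probability, for $0\le s<x$,*
$$T\le T_x+\theta(x-s),\qquad V\le\widehat T_x+\theta(x-s).$$

We call the left side of (2.3) the *budget* of the marks with *target* $x'$.

*Proof.* First let $N=1$. Let $z$ be the first explored vertex of $\Gamma_x$, and let $\mathcal A$ be the set of earlier vertices. We may assume that $z$ exists and that $z\notin\Gamma_{x'}$. Then $D_z\ge e^x$, and $\Gamma_{x'}$ is disjoint from $\mathcal A\cup\{z\}$.

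Reveal the partners of the free half-edges of $z$ one at a time, for $\lfloor D_z/2\rfloor$ trials. In each trial the partner lies outside $\mathcal A$ with conditional probability at least $1/2$. At least half of the half-edges of $\Gamma_{x'}$ remain free, since $\Gamma_{x'}$ contains the hub. So each trial produces an edge to $\Gamma_{x'}$ of mark at least $\ell_0$ with probability at least $e^{-\ell_0-\alpha x'}/(4K_n^2)$.

All trials fail with probability at most $\exp(-ce^s/K_n^2)$. By Lemma 2.1, this has expectation at most $Ce^{-cs}$. In the tree the trials are independent and the same bound holds.

For general $N$, we may assume $s\ge1$. Put $s_j=(1-\alpha)^2(j+1)s$, so that $\sum_j\alpha^js_j=s$. Set $y_0=x$ and $y_{j+1}=(y_j-\ell_j-s_j)/\alpha$. Then $y_j\ge s_j$ and $y_N\ge x'$. Apply the one-step bound to each pair $(y_j,y_{j+1})$ and sum the errors.

For an infinite sequence of marks, $y_j\ge s_j\to\infty$. Taking near-minimisers for $\theta(x-s)$ gives the last two bounds. ∎

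Combining Lemmas 2.2 and 2.3, for $1\le r\le L_n/2$ and outside an event of probability $Ce^{-cr}$,
$$|T-V|\le\theta(x_n-2r),\qquad T\le\widehat T_{x_n-r}+g(L_n-2r). \tag{2.4}$$
The marks $\ell_j=(1-\sqrt\alpha)\alpha^{-j/2}x$ show that
$$\theta(x)\le C\,I(cx). \tag{2.5}$$
In particular, $T,T'<\infty$ and $u\ne v$ outside an event of probability $Cn^{-c}$. We add these properties to $\Omega_n$.

Put $\gamma=1-\alpha/2$, and note that $\gamma(1+\alpha)>1$. We will use the following identity twice:
$$\text{two marks equal to }(1-\alpha)x'-\gamma\Delta,\text{ with target }x',\text{ have budget }x'-\gamma(1+\alpha)\Delta. \tag{2.6}$$

### 2.4. A constraint on the optimal path

Fix $x,x',s\ge0$, and put
$$h_x(\ell)=\ell-2\log\big(1+|\ell-(1-\alpha)x|\big)-s.$$
For a standard exponential $\ell$ we have $\mathbb E[e^{h_x(\ell)}]\le2e^{-s}$. Given a path $z_0,\dots,z_N$ with marks $\ell_0,\dots,\ell_{N-1}$, define
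$$b_0=x+s,\quad\alpha b_{i+1}=b_i-h_x(\ell_i),\qquad b'_N=x'+s,\quad\alpha b_i'=b_{i+1}'-h_{x'}(\ell_i).$$

**Lemma 2.4.** *The following holds outside an event of probability $Ce^{-cs}$. Let $z_0,\dots,z_N$ be any segment of the optimal path from $u$ to $v$ with $t(z_0)\le T_x$ and $t'(z_N)\le T'_{x'}$. Then, for $0\le i\le N$,*
$$b_i,b_i'\ge0,\qquad b_i+\alpha b_i'\ge\log n,\qquad\alpha b_i+b_i'\ge\log n. \tag{2.7}$$

*Proof.* We may assume that $s$ is large, and condition on degrees with $K_n\le e^{\alpha s/8}$. By (2.2), we may assume that $z_0$ has at most $m=\lceil e^{\alpha(x+s/2)}\rceil$ predecessors in the exploration from $u$. Likewise, $z_N$ has at most $m'=\lceil e^{\alpha(x'+s/2)}\rceil$ predecessors in the exploration from $v$.

Fix the two numbers of predecessors. The segment avoids both initial segments and is attached to their exit half-edges, so the Markov property applies. If there is no predecessor, the attaching pair is replaced by the event $z_0=u$ (or $z_N=v$), which has probability $1/n$. The bounds below remain valid in that case.

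First condition on the initial segment from $u$ only. Count the paths from its exit half-edge for which $i$ is the first index with $D_{z_i}>e^{b_i}$. Given the marks, (2.1) bounds their expected number by
$$(CK_n)^{i+1}\exp\Big((1-\alpha)\sum_{j<i}b_j-\alpha b_i\Big)=(CK_n)^{i+1}e^{-\alpha b_0}\prod_{j<i}e^{h_x(\ell_j)}.$$
Average over the marks, and sum over $i$ and the number of predecessors. The result is at most $CK_ne^{-\alpha s/2}$. So we may assume $D_{z_i}\le e^{b_i}$ for all $i$, and similarly $D_{z_i}\le e^{b_i'}$. This gives $b_i,b_i'\ge0$.

Now condition on both initial segments, and count the connecting paths with $b_i+\alpha b_i'<\log n$. Use the first degree bound at $z_0,\dots,z_i$ and the second at the other vertices. Given the marks, the expected number is at most
$$\frac{(CK_n)^{N+2}}n\exp\Big((1-\alpha)\sum_{j\le i}b_j+(1-\alpha)\sum_{j>i}b_j'\Big).$$
The exponent equals
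$$b_i+\alpha b'_i-\alpha b_0-\alpha b_N'+\sum_{j<i}h_x(\ell_j)+\sum_{j\ge i}h_{x'}(\ell_j).$$
Bound $e^{b_i+\alpha b_i'}$ by $n$ and average over the marks. Summing over $i$, $N$ and both numbers of predecessors gives at most $CK_n^2e^{-\alpha s}$. The last inequality in (2.7) is symmetric. ∎

Since $W_n\le T+T'$, the optimal path has an edge $(z,z')$, oriented from $u$ to $v$, with $t(z)\le T$ and $t'(z')\le T'$. Fix one, call it the *middle edge*, and let $\ell^\star$ be its mark.

**Lemma 2.5.** *Let $1\le r\le L_n$ and $\Delta=\max(L_n-\ell^\star,r)$. Outside an event of probability $Ce^{-cr}$,*
$$g(\ell^\star)+(T+T'-W_n)=(T-t(z))+(T'-t'(z'))\le4g(L_n-\gamma\Delta). \tag{2.8}$$

*Proof.* Only the inequality needs proof, and we may assume that $r$ is large. Fix $\varepsilon\in(0,1)$ with $1/(1-\varepsilon)<\gamma(1+\alpha)$. For possible levels $x,x'$ of $z,z'$, put
$$j=2\lceil x_n\rceil-x-x',\qquad\Delta_0=\max(r,(1-\varepsilon)j),\qquad s=\varepsilon\Delta_0/6.$$
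Lemma 2.4 with $N=i=1$ gives $h_x(\ell^\star)\le x+x'+2s-\log n$. With $y=L_n-\ell^\star$, this implies
$$j\le y+2\log(2+|y|+j)+2+3s.$$
The right side is non-decreasing in $y$. So if $\Delta_0=(1-\varepsilon)j$, we must have $y\ge\Delta_0$. In either case $\Delta_0\le\Delta\le L_n$.

Both $x-1$ and $x'-1$ are at least $x_n-j-1$. By (2.6) and Lemma 2.3, both $T-T_{x-1}$ and $T'-T'_{x'-1}$ are therefore at most $2g(L_n-\gamma\Delta_0)$. This gives (2.8).

For each pair of levels we have excluded probability $Ce^{-c\Delta_0}$. At most $j+1$ pairs share a value of $j$, so the total is at most $Ce^{-cr}$. ∎

## 3. Proof of Theorem 1.2

### 3.1. The upper bound

Take $r=L_n/4$ in (2.4) and (2.8). Since $\Delta\le L_n$, outside an event of probability $Cn^{-c}$,
$$|W_n-V-V'|\le2\theta(x_n/2)+4g(\alpha L_n/2).$$
Now use (2.5) and $g(\ell)\le I(\ell/e)$.

### 3.2. Comparing the graph with the tree

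Let $\mathcal E_n=\mathbb E[(T-V)^+\wedge1]+\mathbb E[(T'-V')^+\wedge1]$. Suppose that $G\ge0$ and that, with probability at least $1/2$, both $V-T$ and $V'-T'$ are at least $G$. Then
$$d_n\ge\mathbb E\big[e^{-W_n}-e^{-V-V'}\big]\ge\mathbb E\big[e^{-T-T'}-e^{-V-V'}\big]\ge c_0G-\mathcal E_n. \tag{3.1}$$
Here $c_0>0$ is the infimum of $\mathbb E[e^{-V-V'};E]$ over events $E$ of probability at least $1/2$.

To apply (3.1) we need to know how the tree reaches high degrees. For $x\ge0$, the individuals born strictly before $\widehat T_x$ have expected total degree at most $Ce^{\alpha x}e^{(1-\alpha)x}$. Hence
$$\mathbb P(\text{one of them has a child of degree}\ge e^{y}\text{ through a mark}\ge\ell)\le Ce^{x-\ell-\alpha y}. \tag{3.2}$$

Consider the first individual of degree at least $e^y$. It is the root with probability at most $Ce^{-y}$. Otherwise, let $\ell^y$ be the mark of the edge to its parent, and let $\Delta(y)\ge1$ be the least integer such that the parent is born no earlier than $\widehat T_{y-\Delta(y)}$. Then
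$$\widehat T_y\ge\widehat T_{y-\Delta(y)}+g(\ell^y). \tag{3.3}$$
By (3.2),
$$\mathbb P\big(\Delta(y)=\Delta,\ \ell^y>(1-\alpha)y-\Delta+s\big)\le Ce^{-s}. \tag{3.4}$$

Put $\gamma_1=1-\alpha/4$. Call $L$ *$\Delta_0$-steep* if
$$g(L-\gamma_1\Delta)>2g(L-\gamma\Delta)\qquad\text{whenever }\Delta_0\le\Delta\le L/\gamma_1 .$$

**Lemma 3.1.** *Let $\Delta_0\ge1$ and suppose that $(1-\alpha)y$ is $\Delta_0$-steep. Outside an event of probability $Ce^{-c(\Delta_0\wedge y)}$,*
$$\Delta(y)<\Delta_0\qquad\text{and}\qquad\widehat T_y\ge\widehat T_{y-\Delta_0}+g((1-\alpha)y+\Delta_0).$$

*Proof.* Let $L=(1-\alpha)y$, and suppose $\Delta(y)=\Delta\ge\Delta_0$. By (3.4) with $s=\alpha\Delta/4$, we may assume $0\le\ell^y\le L-\gamma_1\Delta$. Then (3.3) and steepness give
$$\widehat T_y-\widehat T_{y-\Delta}>2g(L-\gamma\Delta).$$
By (2.6) and Lemma 2.3, this has probability at most $Ce^{-c\Delta}$. Summing over $\Delta$ proves the first claim.

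By (3.2) with $x=y$, we have $\ell^y\le L+\Delta_0$ except with probability $Ce^{-\Delta_0}$. The second claim now follows from (3.3). ∎

Take $\beta=(1-\alpha)/\gamma<1$. Then $(1-\alpha)y$ is vacuously $\beta y$-steep, so Lemma 3.1 gives $\widehat T_y\ge\widehat T_{(1-\beta)y}+g(2y)$. Sum this over $y=x(1-\beta)^{-i}$, $i\ge1$. Outside an event of probability $Ce^{-cx}$,
$$V-\widehat T_x\ge c\,I(Cx). \tag{3.5}$$

**Proposition 3.2.** *Fix $K\ge1$ and let $1\le\omega\le L_n/8$. Suppose that $g(L_n-4\omega)\le Kg(L_n+4\omega)$, and that every $L$ with $|L-L_n|\le\omega$ is $K\omega$-steep. Then*
$$\mathbb P(T>\widehat T_{x_n+\omega})\le Ce^{-c\omega},$$
*where $c,C$ may depend on $K$.*

*Proof.* Put $\varepsilon=(1-\alpha)\alpha^{K+1}/2$. Let $y_0=x_n+\omega$ and $y_{i+1}=y_i-\Delta(y_i)$. Stop at the first $N$ with $y_N\le x_n-\omega$.

Apply Lemma 3.1 and (3.4) at all points of $y_0-\mathbb Z$ in $(x_n-\omega,y_0]$, and apply Lemma 2.3 once. Outside an event of probability $Ce^{-c\omega}$, we obtain for $i<N$ that
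$$\Delta(y_i)<K\omega,\qquad\ell^{y_i}\le y_{i+1}-\alpha y_i+\varepsilon\omega\le L_n+4\omega,$$
and also that $\widehat T_{y_0}\le\widehat T_{x_n-\omega}+g(L_n-4\omega)$. By (3.3),
$$(N-1)g(L_n+4\omega)\le g(L_n-4\omega),$$
so $N\le K+1$.

Define $\ell_j=y_{N-j}-\alpha y_{N-j-1}+\varepsilon\omega\ge0$ for $0\le j<N$. Then
$$\widehat T_{y_0}\ge\widehat T_{y_N}+\sum_{j<N}g(\ell_j),\qquad\sum_{j<N}\alpha^j\ell_j+\alpha^Nx_n\le y_N-\tfrac12\alpha^{K+1}\omega .$$
There are at most $(C\omega)^{K+1}$ possible sequences $(y_i)$. Apply Lemma 2.3 in the graph to all of them. Outside another event of probability $Ce^{-c\omega}$, this gives $T\le T_{y_N}+\sum_jg(\ell_j)$. Finally, Lemma 2.2 with $r=\omega$ gives $T_{y_N}=\widehat T_{y_N}$. ∎

### 3.3. The lower bound

We may assume that $n$ is large. Put $B=120/\alpha$, $K=2B$ and $S=KL_n$. Let $\eta>0$ be a small constant, chosen below.

A *plateau of width $\omega$ and centre $L$* is an interval $[L-5\omega,L+5\omega]\subset[0,8S]$ with $g(L-5\omega)\le2g(L+5\omega)$. In each of three cases we choose $m\in[n,n^C]$ and work in the graph on $m$ vertices.

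*Case 1: $g(8S)\le e^{-\eta S}$.* Choose $m$ with $|L_m-16S|\le1$. By (2.4) with $r=S$, we have $T\le\widehat T_{2x_m}+n^{-c}$ outside an event of probability $Cn^{-c}$.

*Case 2: there is a plateau of width $L_n$.* Choose $L_m$ within $1$ of its centre, and take $\omega=L_n/2$. The steepness hypothesis of Proposition 3.2 is vacuous if its constant is large enough. So $T\le\widehat T_{2x_m}$ outside an event of probability $Cn^{-c}$.

In both cases, (3.5) gives $V-T\ge cI(C\log n)-n^{-c}$ outside an event of probability $Cn^{-c}$, and likewise for $V'-T'$. If this bound is negative there is nothing to prove. Otherwise (3.1) gives the claim.

*Case 3: neither condition holds.* Every plateau then has width less than $S/K$. Also $\log g$ decreases by at most $\eta S$ on $[S,8S]$. The Hardy–Littlewood maximal inequality for the measure $-d\log g$ provides $L^\circ\in[4S,5S]$ with
$$g(L^\circ-y)\le e^{12\eta y}g(L^\circ+y)\qquad(0<y\le3S). \tag{3.6}$$

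Let $\mathcal W$ be the set of widths $\omega$ of plateaus whose centre is within $B\omega$ of $L^\circ$. By (3.6), $\mathcal W$ contains $1/(100\eta)$. Choose $\omega\in\mathcal W$ with
$$\omega\ge\max\big(1/(100\eta),\ \tfrac12\sup\mathcal W\big),$$
and choose $L_m$ within $1$ of the corresponding centre.

We claim that every $L$ with $|L-L^\circ|\le2K\omega$ is $K\omega$-steep. Otherwise, for some $\Delta\ge K\omega$, the interval $[L-\gamma_1\Delta,L-\gamma\Delta]$ is a plateau of width $\omega'=\alpha\Delta/40\ge6\omega$. Its centre is within $3\Delta=B\omega'$ of $L^\circ$. This contradicts the choice of $\omega$.

Apply Proposition 3.2, and apply Lemma 3.1 with $y=x_m+(K+1)\omega$ and $\Delta_0=K\omega$. Outside an event of probability $Ce^{-c\omega}$,
$$V-T\ge V-\widehat T_{x_m+\omega}\ge g(L^\circ+3K\omega)\ge g(L^\circ)e^{-36K\eta\omega}=:G_1 .$$
By (3.5), we also have $V-T\ge cI(C\log n)$ with the same error probability. For small $\eta$, (3.1) therefore applies with $G=\max(G_1,cI(C\log n))$.

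It remains to bound $\mathcal E_m$. We know that $\mathbb P(T>V)\le Ce^{-c\omega}$. Use the second bound in (2.4) for integers $r\in[\omega,S]$, and then (3.6). This gives
$$\mathcal E_m\le C\sum_{\omega\le r\le S}e^{-cr}g(L_m-2r)+Cn^{-c}\le Cg(L^\circ)\sum_{r\ge\omega}e^{-cr+12(B+3)\eta r}+Cn^{-c}.$$
These constants do not depend on $\eta$, and $\omega\ge1/(100\eta)$. For small $\eta$, the first term on the right is thus at most $c_0G_1/2$. Now (3.1) gives $d_m\ge cI(C\log n)-Cn^{-c}$.

Finally, the two bounds show that $d_n$ decays polynomially if and only if $I$ decays exponentially. Since $g(\ell)\le I(\ell/e)$, this is equivalent to exponential decay of $g$. That in turn is equivalent to $F(t)\ge t^p$ near zero for some $p$. ∎

## 4. Proof of Theorem 1.3

### 4.1. The deterministic problem

After smoothing, rescaling and extending $\bar g$, we may assume the following. It is a $C^1$ log-convex function on $\mathbb R$ whose logarithm is affine near $-\infty$. It satisfies $\bar g\le g$ on $[0,\infty)$, and $g\le C\bar g$ for large arguments.

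Fix $\beta\in(0,1)$. For large $L$ and $0\le y\le L$,
$$g(L-y)\le4g(L-\beta y)\quad\Longrightarrow\quad g(L-y)\le Cg(L). \tag{4.1}$$
Indeed, log-convexity of $\bar g$ gives $g(L-\beta y)\le Cg(L-y)^\beta g(L)^{1-\beta}$.

For $\sigma\in\mathbb R$, define $\ell(\sigma)$ by $\bar g'(\ell(\sigma))=-\alpha^\sigma$, and put
$$a(\sigma)=\bar g(\ell(\sigma)),\qquad\kappa(\sigma)=\alpha^{-\sigma}a(\sigma),\qquad\Lambda(\sigma)=\min_\ell\big(\ell+\alpha^{-\sigma}\bar g(\ell)\big)=\ell(\sigma)+\kappa(\sigma).$$
The slope of $\log\bar g$ at $\ell(\sigma)$ is $-1/\kappa(\sigma)$. Hence $\kappa$ is non-decreasing and tends to infinity, and
$$\alpha a(\sigma)\le a(\sigma+1)\le a(\sigma),\qquad\Lambda'=q\kappa,\qquad\bar g(\ell(\sigma)+y)\ge a(\sigma)e^{-y/\kappa(\sigma)}. \tag{4.2}$$
For every $\ell\ge0$ we also have
$$g(\ell)\ge\alpha^\sigma(\Lambda(\sigma)-\ell)=a(\sigma)+\alpha^\sigma(\ell(\sigma)-\ell). \tag{4.3}$$

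Define
$$X(\sigma)=\sum_{j\ge0}\alpha^j\ell(\sigma+j),\qquad A(\sigma)=\sum_{j\ge0}a(\sigma+j).$$
Both series converge, because $\alpha^\sigma\Lambda(\sigma)\le\alpha^{\sigma/2}+g(\alpha^{-\sigma/2})$ and $I(1)<\infty$. The function $X$ is an increasing bijection of $\mathbb R$, and $dX=-\alpha^{-\sigma}dA$. Using $A(\sigma)-A(\sigma+1)=a(\sigma)$ and $X(\sigma)=\ell(\sigma)+\alpha X(\sigma+1)$, we obtain
$$\kappa(\sigma)\le X(\sigma+1)-X(\sigma)\le\frac{\kappa(\sigma)}\alpha,\qquad(1-\alpha)X(\sigma)\le\Lambda(\sigma)\le(1-\alpha)X(\sigma+1). \tag{4.4}$$

For large $\sigma$,
$$A(\sigma)\le\theta(X(\sigma))\le CA(\sigma).$$
The upper bound comes from the marks $\ell(\sigma+j)$, and the lower bound from (4.3).

Define $k_n$ by $\Lambda(k_n)=L_n$, and put $a_n=a(k_n)$ and $\hat k_n=X^{-1}(x_n)$. Then
$$k_n\le\hat k_n\le k_n+1,\qquad a_n\asymp g(L_n),\qquad\delta_n\asymp A(k_n)\ge a_n=n^{-o(1)}. \tag{4.5}$$

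### 4.2. The upper bound

If $\Delta>r$ in Lemma 2.5, then (2.8) gives $g(L_n-\Delta)\le4g(L_n-\gamma\Delta)$, and (4.1) applies. So in both cases,
$$g(\ell^\star)+(T+T'-W_n)\le Cg(L_n-r) \tag{4.6}$$
outside an event of probability $Ce^{-cr}$.

Since $\kappa\to\infty$, (4.2) and (4.4) give, uniformly for $1\le r\le L_n/4$,
$$\theta(x_n-2r)+g(L_n-r)\le C\delta_ne^{o(1)r}.$$
Summing (2.4) and (4.6) over $r$, we find that $|T-V|\wedge1$, $|T'-V'|\wedge1$ and $|W_n-V-V'|\wedge1$ all have second moment at most $C\delta_n^2+Cn^{-c}$. By (4.5), this is at most $C\delta_n^2$. In particular, $d_n\le C\delta_n$.

### 4.3. The lower bound

We claim that there is an integer $J$ such that, for large $\sigma$,
$$(1-\alpha)X(\sigma)\ \text{ is }\ \big(X(\sigma)-X(\sigma-J)\big)\text{-steep}. \tag{4.7}$$
Let $L=(1-\alpha)X(\sigma)$ and $\rho=\sigma-J$. Suppose that $\Delta$ violates the steepness inequality. By (4.1),
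$$g(L-\gamma_1\Delta)\le Cg(L)\le Ca(\rho),$$
with $C$ independent of $J$. Then (4.3) and (4.4) give $L-\gamma_1\Delta\ge(1-\alpha)X(\rho)-C\kappa(\rho)$. Since $X(\sigma)-X(\rho)\ge J\kappa(\rho)$,
$$\gamma_1\Delta\le(1-\alpha+C/J)\big(X(\sigma)-X(\rho)\big).$$
As $\gamma_1>1-\alpha$, this proves (4.7) for large $J$.

By (4.2), (4.4) and (4.7), Proposition 3.2 applies with $\omega=\kappa(k_n)/8$ and a fixed $K$. Hence $T\le\widehat T_{X(k_n+2)}$ w.h.p.

Lemma 3.1, with (4.7) and (4.2), shows that
$$\widehat T_{X(\sigma)}-\widehat T_{X(\sigma-J)}\ge ca(\sigma)$$
with probability tending to one as $\sigma\to\infty$. Sum over $\sigma=k_n+2+iJ$, $i\ge1$. The sum of $a(\sigma)$ over the indices where the bound fails has expectation $o(A(k_n))$. By Markov's inequality, $V-\widehat T_{X(k_n+2)}\ge c\delta_n$ w.h.p.

Thus $V-T\ge c\delta_n$ w.h.p., and likewise for $V'-T'$. The second-moment bounds and the Cauchy–Schwarz inequality give $\mathcal E_n=o(\delta_n)$. Now (3.1) yields $d_n\ge c\delta_n$. ∎

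**Remark 4.1.** Suppose $F(t)\asymp t^p$ near zero. Then $g(\ell)\asymp e^{-\ell/p}$, so (4.1) and (4.6) still hold. The marks $\ell_j=(1-\alpha)x+j-\alpha/(1-\alpha)$ give $\theta(x)\le Ce^{-(1-\alpha)x/p}$. Taking $r$ fixed in (2.4) and (4.6), we obtain
$$W_n-V-V'=O_{\mathbb P}\big(n^{-(3-\tau)/(p(\tau-1))}\big).$$

## 5. Proof of Theorem 1.4

The slope of $\log g$ at $\ell$ is $-1/(t\lambda(t))$, where $t=g(\ell)$. By (S1), $\log g$ is eventually convex, with slope tending to zero. Replace it, to the left of a large point, by its tangent there. Since $\log g\to-\infty$, this gives $\bar g\le g$, with equality for large arguments. So for large $\sigma$ the notation of Section 4 agrees with that of Section 1.3, and $\theta(X(\sigma))=A(\sigma)$.

By (S2), $a'(\sigma)=q\alpha^{-\sigma}/\lambda'(a(\sigma))$ varies by a bounded factor on unit intervals. By (S1), $q\sigma=\log\kappa+\log(1/a)\le C\kappa^{1/(2+\zeta)}$. Hence, for large $\sigma$,
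$$-A'(\sigma)\asymp a(\sigma),\qquad X'(\sigma)\asymp\kappa(\sigma),\qquad\kappa(\sigma)\ge c\sigma^{2+\zeta}. \tag{5.1}$$

Define
$$\mathcal B(\sigma',\sigma)=A(\sigma')-A(\sigma)+\alpha^\sigma\big(X(\sigma')-X(\sigma)\big)=\int_\sigma^{\sigma'}(\alpha^\sigma-\alpha^\rho)\,dX(\rho)\ge0 .$$
For large $\sigma$ and $X(\sigma')\ge0$, (5.1) gives
$$\mathcal B(\sigma',\sigma)\ge c\,a(\sigma\wedge\sigma')\min(|\sigma-\sigma'|^2,1). \tag{5.2}$$
A matching upper bound holds when $|\sigma-\sigma'|\le1$.

Fix $C_2$ so large that $s=C_2\log x$ makes the errors in Lemmas 2.3 and 2.4 at most $Cx^{-3}$. For large integers $x$, define $\rho(x)$ by
$$X(\rho(x))=x-1-C_2\log x.$$
Since $X(\rho)\le C\rho\kappa(\rho)$, we have $\log x\le C\log\kappa(\rho(x))$. Therefore
$$\alpha^{\rho(x)}\log x\le Ca(\rho(x))\,\rho(x)^{-2-3\zeta/4}. \tag{5.3}$$

Define $\sigma^*$ by $a(\sigma^*)=a_n(\sigma^*)^{2+\zeta/2}$. Then $\sigma^*\to\infty$ and $k_n-\sigma^*\to\infty$. The *window* is the set of levels $x$ with $|\rho(x)-\sigma^*|\le2$. Uniformly in the window,
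$$\alpha^{\rho(x)}\log x=o(a_n),\qquad a_n=o(a(\rho(x))),\qquad x_n-x\to\infty. \tag{5.4}$$

Fix $\varepsilon>0$. The statements below hold simultaneously with probability at least $1-\varepsilon$ for large $n$. Constants may depend on $\varepsilon$.

### 5.1. The phase along the optimal path

Let $u=\pi_0,\pi_1,\dots$ be the optimal path, with marks $\ell_0,\ell_1,\dots$ and middle edge $(\pi_{M-1},\pi_M)$. Put $t_k=t(\pi_k)$. By (2.8) and (4.6) with $r=\kappa(k_n)$,
$$|t_M-T|\le Ca_n. \tag{5.5}$$
For $k\le M$, define
$$X_k=\sum_{j=k}^{M-1}\alpha^{j-k}\ell_j+\alpha^{M-k}x_n,\qquad\sigma_k=X^{-1}(X_k).$$

We first record a consequence of Lemma 2.4. For a segment as in that lemma, let $Z=\sum_{j<i}\alpha^j\ell_j$, with the marks numbered from the start of the segment. The recursion for $b_i$ and Jensen's inequality give
$$Z+\alpha^ib_i\le x+Cs+C\log(2+x+Z).$$
Since $b_i\ge0$, it follows that
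$$Z+\alpha^ib_i\le x+C\big(s+\log(2+x)\big). \tag{5.6}$$

Apply Lemma 2.4 for each integer $x\ge1$, with $x'=x_n$ and $s=C+C_2\log x$. If $k<M$ and $\pi_k$ has level $x$, use the segment $\pi_k,\dots,\pi_M$. At its last vertex, (2.7) gives $b_N\ge x_n-\alpha s$. Hence
$$X_k\le x+C\log(2+x). \tag{5.7}$$
In particular $X_0\le C$. It follows that $X_k\le C\alpha^{-k}$ and that $M\to\infty$.

Put
$$Q_k(\sigma)=t_M-t_k+A(\hat k_n)-A(\sigma)+\alpha^\sigma\big(X_k-X(\sigma)\big).$$
Then $Q_k(\sigma)=Q_k(\sigma_k)+\mathcal B(\sigma_k,\sigma)$ and $Q_M(\sigma_M)=0$. By (4.3), $Q_k(\sigma)\ge Q_{k+1}(\sigma+1)$. Thus $Q_k\ge0$, and for $k<M$,
$$\max\{\mathcal B(\sigma_k,\sigma),\ \mathcal B(\sigma_{k+1},\sigma+1)\}\le Q_k(\sigma). \tag{5.8}$$

For each level $x\ge x_0$, where $x_0$ is a large constant, apply Lemma 2.3 with the marks $\ell(\rho(x)+j)$ for $j<\lceil\hat k_n-\rho(x)\rceil$. This gives
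$$T\le T_{x-1}+A(\rho(x))-A(\hat k_n+1).$$
By (2.2), there is $k_0$ such that $\pi_k$ has level $x\ge x_0$ whenever $k_0\le k<M$. Write $\rho_k=\rho(x)$ for this level. Since $t_k\ge T_{x-1}$, the bounds (5.3), (5.5) and (5.7) yield
$$Q_k(\rho_k)\le Ca_n+Ca(\rho_k)\rho_k^{-2-3\zeta/4}.$$

Suppose also that $\sigma_k\le\sigma^*+2$. By (5.2) and (5.8),
$$\min(|\sigma_k-\rho_k|^2,1)\le C(\sigma^*\wedge\rho_k)^{-2-\zeta/2}.$$
For large $x_0$ and $n$ the right side is less than $1$, so $\rho_k\le\sigma^*+3$. Using (5.2) and (5.8) again,
$$|\sigma_k-\rho_k|+|\sigma_{k+1}-\rho_k-1|\le C\rho_k^{-1-\zeta/4}\le\tfrac12. \tag{5.9}$$

Let $k^*$ be the first $k\ge k_0$ with $\sigma_k\ge\sigma^*$. We have $\sigma_{k_0}\le C$ and $\sigma_M=\hat k_n$. So (5.9) shows that $k^*<M$ and
$$\sigma^*-o(1)\le\rho_{k^*}\le\sigma^*+1+o(1).$$
It also gives $\rho_k\ge ck$ for $k_0\le k\le k^*$. Summing (5.9),
$$|(\rho_l-l)-(\rho_k-k)|\le Ck^{-\zeta/4}\qquad(k_0\le k\le l\le k^*). \tag{5.10}$$

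### 5.2. The optimal ray of the tree

For an individual $z$ with birth time $\hat t(z)$, let $V(z)$ be the explosion time of its subtree. For each $k$, $V$ is the minimum of $\hat t(z)+V(z)$ over generation $k$. The minimiser is a.s. unique because $F$ is continuous. The minimisers form the unique ray of weight $V$.

The subtree of any other individual of generation $k$ contains only finitely many births by time $V$. So, for large $j$, every individual of generation $j$ born before $V$ descends from the $k$-th vertex of the ray.

For fixed $j$, the level of $\pi_j$ is tight, by (5.9) and $X_j\le C\alpha^{-j}$. By Lemma 2.2, $\pi_j$ is then w.h.p. an individual of generation $j$ born before $V$. It follows that, for each fixed $k$, the first $k$ steps of the optimal path and of the ray agree w.h.p.

Let $\hat t_k$ and $\hat\rho_k$ be the analogues of $t_k$ and $\rho_k$ on the ray. Letting $n\to\infty$ in (5.10), and then $\varepsilon\downarrow0$, shows that
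$$\Theta=\lim_{k\to\infty}(\hat\rho_k-k)$$
exists a.s. The same bound gives
$$\rho_{k^*}=k^*+\Theta+o_{\mathbb P}(1). \tag{5.11}$$

Lemma 2.3 and the Borel–Cantelli lemma give, a.s. for all large integers $x$,
$$V\le\widehat T_{x-1}+A(\rho(x)). \tag{5.12}$$
For a converse, fix $k\ge k_0$ and let $n\to\infty$ in $Q_k(\rho_k)\ge0$. We have $t_M\to V$ in probability by (2.4) and (5.5), and $A(\hat k_n)\to0$. With $x$ the level of the $k$-th ray vertex, (5.7) then gives
$$V\ge\hat t_k+A(\hat\rho_k)-C\alpha^{\hat\rho_k}\log x,\qquad\text{where }\hat t_k\ge\widehat T_{x-1}. \tag{5.13}$$
By (5.1) and (5.3), these two bounds show that $V-\hat t_k=A(k+\Theta+o(1))$.

### 5.3. The middle of the path

Define
$$\Psi_i(\sigma)=\sum_{j<i}\alpha^{\sigma+j}\Lambda(\sigma+j)+\alpha^{\sigma+i}x_n.$$
Then $\Psi_\infty(\sigma)=A(\sigma)+\alpha^\sigma X(\sigma)$, and
$$\Psi_{i+1}(\sigma)-\Psi_i(\sigma)=\alpha^{\sigma+i}\big(\Lambda(\sigma+i)-L_n\big)=q\int_{k_n}^{\sigma+i}\alpha^{\sigma+i-y}a(y)\,dy. \tag{5.14}$$
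This increment has the sign of $\sigma+i-k_n$. When $|\sigma+i-k_n|\le2$, its absolute value is of order $a_n|\sigma+i-k_n|$. Summing the positive increments gives, for $\sigma\le k_n$,
$$\min_i\Psi_i(\sigma)=\Psi_\infty(\sigma)-R_n(\sigma).$$
Shifting the variable in the integral defining $R_n$, and using that $a$ decreases, shows that $R_n$ is $Ca_n$-Lipschitz.

Let $x$ be in the window, and put $\rho=\rho(x)$ and $N=\lceil k_n-\rho\rceil$. For $|\sigma-\rho|\le1$, the marks $\ell(\sigma+j)$, $j<N$, with target $x_n$ have budget
$$X(\sigma)+\alpha^N\big(x_n-X(\sigma+N)\big)=X(\sigma)+O(\alpha^{-\rho}a_n).$$
By (5.1), this budget equals $X(\rho)$ at some $\sigma=\tilde\rho$ with $|\tilde\rho-\rho|\le Ca_n/a(\rho)=o(1)$.

Put $U_x=T_{x-1}-\alpha^{\tilde\rho}X(\rho)$. Lemma 2.3 gives $T\le U_x+\Psi_N(\tilde\rho)$, w.h.p. for all $x$ in the window. We also have
$$\Psi_\infty(\tilde\rho)-\alpha^{\tilde\rho}X(\rho)=A(\rho)-\mathcal B(\rho,\tilde\rho),\qquad\mathcal B(\rho,\tilde\rho)\le\frac{Ca_n^2}{a(\rho)}=o(a_n).$$
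Together with (5.14), this yields, throughout the window,
$$T\le U_x+\min_i\Psi_i(\tilde\rho)+o(a_n)=T_{x-1}+A(\rho)-R_n(\rho)+o(a_n). \tag{5.15}$$

Now let $x$ be the level of $\pi_{k^*}$. Repeat Section 5.1 from $v$, with the same middle edge, to obtain a corresponding vertex of level $x'$. Both levels lie in the window, and $|\tilde\rho-\tilde\rho'|\le1+o(1)$. The segment between the two vertices contains the middle edge. We can therefore split it into $i$ edges on the side of $u$ and $i'$ edges on the side of $v$, so that
$$|(\tilde\rho+i)-(\tilde\rho'+i')|\le1 .$$

W.h.p., Lemma 2.4 holds for all pairs of levels in the window with $s=C_2\log(x+x')$. Let $b,b'$ be its two numbers at the splitting vertex, and put $p=\alpha^{\tilde\rho+i}$ and $p'=\alpha^{\tilde\rho'+i'}$. By (4.3), (5.6) and (5.4), the distance from $u$ to the splitting vertex is at least
$$U_x+\Psi_i(\tilde\rho)+p(b-x_n)-o(a_n).$$
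The corresponding bound holds from $v$.

Since $p/p'\in[\alpha,1/\alpha]$, the vector $(p,p')$ is a non-negative combination of $(1,\alpha)$ and $(\alpha,1)$. So (2.7) and $\log n=(1+\alpha)x_n$ imply
$$p(b-x_n)+p'(b'-x_n)\ge0.$$
Adding the two bounds,
$$T+T'\ge W_n\ge U_x+\Psi_i(\tilde\rho)+U'_{x'}+\Psi_{i'}(\tilde\rho')-o(a_n).$$
Comparing this with (5.15) on both sides, we obtain
$$W_n=T+T'+o(a_n),\qquad\Psi_i(\tilde\rho)=\min_j\Psi_j(\tilde\rho)+o(a_n), \tag{5.16}$$
$$T=T_{x-1}+A(\rho_{k^*})-R_n(\rho_{k^*})+o(a_n). \tag{5.17}$$

### 5.4. Conclusion

By (5.14) and (5.16), $i=\lceil k_n-\tilde\rho+o(1)\rceil$. With (5.11), the number of edges from $u$ to the splitting vertex is
$$k^*+i=\lceil k_n-\Theta+o_{\mathbb P}(1)\rceil .$$
The same holds from $v$, which proves the formula for $H_n$.

By Lemma 2.2 and (5.4), w.h.p. $T_{x-1}=\widehat T_{x-1}$ throughout the window. Since $R_n$ is periodic and $Ca_n$-Lipschitz, (5.11), (5.12) and (5.17) give
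$$T\ge V-R_n(\Theta)-o_{\mathbb P}(a_n).$$
For the reverse inequality, take the ray vertex of generation $\lceil\sigma^*-\Theta\rceil$. Its level lies in the window w.h.p. Applying (5.13) and (5.15) at that level gives
$$T\le V-R_n(\Theta)+o_{\mathbb P}(a_n).$$
The same two bounds hold for $T'$. Since $a_n\asymp g(L_n)$ and $\varepsilon$ was arbitrary, (5.16) completes the proof. ∎
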